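\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\dx}{\,d\boldsymbol{x}}
\newcommand{\Wo}{\overset{\circ}{W^1_2}}
\newcommand{\wto}{\overset{w}{\to}}
\newcommand{\io}{\int\limits_\Omega}

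\begin{document}

\begin{center}
{\huge Homogenization of the steady equations of a viscous compressible fluid in a domain with holes of critical size}
\end{center}

\medskip

\begin{center}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\medskip

\begin{center}
{\bfseries Abstract}
\end{center}

\begin{center}
\begin{minipage}{118mm}
We study steady flows of a viscous barotropic gas through a periodic array of small obstacles of the critical size, for which an incompressible fluid obeys Brinkman's law. The data are arbitrarily large and the Mach number is fixed. We prove that the limit solves the compressible Navier--Stokes equations with a friction force, and that this force is not the one given by the Stokes drag. In the plane we determine it for every adiabatic exponent $\gamma>1$: the classical coefficient is multiplied by $(\lambda+2\mu)/(\lambda+3\mu)$. In space, for $\gamma>3$, we bound its power on both sides and show that the classical law fails for every limit flow which is not at rest.
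\end{minipage}
\end{center}

\newpage

\tableofcontents

\bigskip

\section{Introduction}

\noindent\indent A viscous fluid moving through a cloud of small fixed obstacles feels their combined drag. If the obstacles form a lattice of period $\e$, this drag has a finite non-zero limit for just one order of their size: $\e^3$ in space and $\exp(-{\rm const}/\e^2)$ in the plane. For an incompressible fluid the limit equations then contain a friction term proportional to the velocity. This law was proposed by Brinkman \cite{brinkman}. Allaire \cite{allaire} derived it from the Navier--Stokes equations by the method of Cioranescu and Murat \cite{cm}. Its coefficient is the Stokes drag of the obstacles contained in a unit volume.

For compressible fluids the non-critical sizes have been studied at length. Large obstacles lead to Darcy's law (Masmoudi \cite{masmoudi}; H\"ofer, Kowalczyk and Schwarzacher \cite{hks}). Sufficiently small ones leave the equations unchanged: see Feireisl and Lu \cite{fl}, Diening, Feireisl and Lu \cite{dfl}, Lu and Schwarzacher \cite{ls}, and, for plane flows, Ne\v{c}asov\'a and Pan \cite{np} and Ne\v{c}asov\'a and Oschmann \cite{no}. The work closest to ours is that of Bella and Oschmann \cite{bo}, who treat steady flows with the critical size. They let the Mach number tend to zero rapidly with $\e$ and arrive at the incompressible Brinkman system. To our knowledge, the critical case at a fixed Mach number has remained open in both dimensions.

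We solve this problem for steady plane flows. The natural guess, the compressible equations with the classical Brinkman term, is wrong: the friction coefficient depends on both viscosities and is the one associated with the Lam\'e operator. For steady flows in space we obtain the limit equations with two-sided bounds for the friction. These bounds disprove the same guess, but they do not determine the force. The mechanical reason for the discrepancy is that the Stokes flow past a small obstacle needs a very large pressure in front of it and a very large negative pressure behind it. A gas cannot supply the second. In the plane it does not supply the first either, since compressed gas is carried away by the stream.

Our starting point is the treatment of the effective viscous flux in the paper of Mamontov and Prokudin \cite{mp} on mixtures. They pair the flux with an arbitrary weakly vanishing sequence, not necessarily a function of the density, and deduce that the flux converges strongly. (For a single fluid in a fixed domain this compactness goes back to Lions \cite{lions} and Novotn\'y \cite{novotny}.) We show that the argument survives critical perforation in $L_q$ for $q<2$, which gives compactness of the densities. In $L_2$ it does not survive: in the plane the flux has a dipole singularity at each obstacle, and these dipoles carry the drag. The main step is to find out which part of the flux, the pressure or the divergence of the velocity, produces them. For this we test the transport equation for the pressure with functions of the velocity. One of these contains the multiplier $\bx/|\bx|$, which is familiar from the potential estimates for the momentum equation \cite{fgs}, \cite{ps}. We also use the complex notation of plane elasticity and, in space, oscillating test functions in the manner of \cite{cm} and \cite{allaire}.

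Vectors are printed in bold type, and $B(\bx,r)$ is the open ball with centre $\bx$ and radius $r$. The norm of $L_q(\Omega)$ is written $\|\cdot\|_q$, the sign $\wto$ means weak convergence, and $s^-=\max\{-s,0\}$. The letter $C$ denotes constants that may depend on the data but not on $\e$, on the solution, or on the cell of the lattice.

\section{Statement of the problem and the main results}

\noindent\indent Let $\Omega\subset\R^n$, $n=2,3$, be a bounded domain with $\partial\Omega\in C^2$. The model obstacle $T\subset\overline{B(0,1)}$ is the closure of a domain of class $C^2$ containing the origin, and $\R^n\setminus T$ is assumed to be connected. We fix $A>0$ and put
\begin{align}\label{size}
a=\e\exp\left(-\frac{1}{A\e^2}\right)\quad\text{if } n=2,\qquad a=A\e^3\quad\text{if } n=3.
\end{align}
Let $\bx_k$ run over those points of $\e{\mathbb Z}^n$ for which the cell $Q_k=\bx_k+(-\e/2,\e/2)^n$ has its closure in $\Omega$. The gas fills the domain
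$$\Omega_\e=\Omega\setminus\bigcup_k T_k,\qquad T_k=\bx_k+aT,$$
where $\e$ is always taken sufficiently small. The density $\rho\geqslant0$ and the velocity $\bu$ satisfy
\begin{align}\label{cont}
\dv(\rho\bu)=0\quad\text{on}\quad\Omega_\e,
\end{align}
\begin{align}\label{mom}
\dv(\rho\bu\otimes\bu)-\mu\Delta\bu-(\lambda+\mu)\nabla\dv\bu+\nabla p=\rho\bff+\bg\quad\text{on}\quad\Omega_\e,
\end{align}
\begin{align}\label{bc}
p=\rho^\gamma,\qquad \bu|_{\partial\Omega_\e}=0,\qquad \int\limits_{\Omega_\e}\rho\dx=M.
\end{align}
The forces $\bff,\bg\in L_\infty(\Omega)$, the mass $M>0$, the exponent $\gamma$ and the viscosities do not depend on $\e$. We assume that $\mu>0$ and $n\lambda+2\mu\geqslant0$, and write
$$\nu=\lambda+2\mu,\qquad [\bu,\bv]=\mu\nabla\bu:\nabla\bv+(\lambda+\mu)\dv\bu\,\dv\bv.$$
Thus $[\bu,\bu]\geqslant\mu|\nabla\bu|^2$ pointwise. We call \eqref{cont}--\eqref{bc} Problem ${\mathcal P}_\e$.

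\medskip

{\bfseries Definition 2.1.} {\it A weak solution of Problem ${\mathcal P}_\e$ consists of a non-negative function $\rho\in L_{2\gamma}(\Omega_\e)$ and a field $\bu\in\Wo(\Omega_\e)$ with the following properties.
\begin{enumerate}
\item[$({\mathcal P}1)$] The integral of $\rho$ equals $M$, and $\int_{\Omega_\e}\rho\bu\cdot\nabla\psi\dx=0$ for all $\psi\in C^\infty(\R^n)$.
\item[$({\mathcal P}2)$] For all $\bphi\in C_0^\infty(\Omega_\e)$,
$$\int\limits_{\Omega_\e}\big([\bu,\bphi]-(\rho\bu\otimes\bu):\nabla\bphi-\rho^\gamma\dv\bphi\big)\dx=\int\limits_{\Omega_\e}(\rho\bff+\bg)\cdot\bphi\dx.$$
\end{enumerate}
Replacing $\Omega_\e$ by $\Omega$ and $\bg$ by $\bg-\bR$, we obtain the definition of a weak solution of Problem ${\mathcal P}_0$ with friction $\bR$.}

\medskip

Densities, pressures and velocities are always extended by zero to $\R^n$.

\medskip

{\bfseries Remark 2.2.} {\it Weak solutions of Problem ${\mathcal P}_\e$ exist if $n=2$, $\gamma>1$ or $n=3$, $\gamma>3$ $($see \cite[Chapter 6]{lions} and \cite{ns}$)$. Our results hold for all such solutions, however constructed. We shall use the following fact from \cite{dl} $($see also \cite{ns}$)$. If $0\leqslant\rho\in L_2(\R^n)$, $\bu\in W^1_2(\R^n)$ and $\dv(\rho\bu)=0$, then
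\begin{align}\label{renorm}
\dv(b(\rho)\bu)+(\rho b'(\rho)-b(\rho))\dv\bu=0
\end{align}
in the sense of distributions for every $b\in C^1[0,\infty)$ that is constant near infinity.}

\medskip

Our first result describes the limit of plane flows.

\medskip

{\bfseries Theorem 2.3.} {\it Let $n=2$ and $\gamma>1$. Every sequence $(\rho_\e,\bu_\e)$ of weak solutions of Problems ${\mathcal P}_\e$, $\e\to0$, has a subsequence such that
\begin{align}\label{conv}
\rho_\e\to\rho\quad\text{in}\quad L_q(\Omega)\quad\forall q\in[1,2\gamma),\qquad \bu_\e\wto\bu\quad\text{in}\quad\Wo(\Omega),
\end{align}
and $(\rho,\bu)$ is a weak solution of Problem ${\mathcal P}_0$ with friction
\begin{align}\label{law}
\bR=4\pi\mu A\,\frac{\lambda+2\mu}{\lambda+3\mu}\,\bu.
\end{align}}

For an incompressible fluid in the same domains the friction is $4\pi\mu A\bu$, see \cite{allaire}.

To state the result in space, let ${\mathcal V}(\be)$, $\be\in\R^3$, be the set of fields $\bv$ such that $\bv-\be\in L_6(\R^3)$, $\nabla\bv\in L_2(\R^3)$ and $\bv=0$ on $T$. Put $E(\bv)=\int_{\R^3}[\bv,\bv]\dx$ and
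$$K_L(\be)=\inf_{\bv\in{\mathcal V}(\be)}E(\bv),\qquad
K_+(\be)=\inf_{\substack{\bv\in{\mathcal V}(\be)\\ \dv\bv\geqslant0}}E(\bv),\qquad
K_S(\be)=\inf_{\substack{\bv\in{\mathcal V}(\be)\\ \dv\bv=0}}E(\bv).$$
The Lam\'e and Stokes resistances $K_L$ and $K_S$ are positive definite quadratic forms. If $K_S(\be)=\be\cdot{\mathbb K}\be$ with symmetric ${\mathbb K}$, then the classical Brinkman friction is $A{\mathbb K}\bu$. The function $K_+$ lies between $K_L$ and $K_S$. It is convex, and hence continuous.

\medskip

{\bfseries Theorem 2.4.} {\it Let $n=3$ and $\gamma>3$. Every sequence of weak solutions of Problems ${\mathcal P}_\e$, $\e\to0$, has a subsequence converging as in \eqref{conv} to a weak solution of Problem ${\mathcal P}_0$ with a friction $\bR$ such that
\begin{align}\label{bounds}
|\bR|\leqslant C|\bu|,\qquad AK_L(\bu)\leqslant\bR\cdot\bu\leqslant AK_+(\bu)\quad\text{a.e. on}\quad\Omega.
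\end{align}
Moreover, $K_+(\be)<K_S(\be)$ for all $\be\neq0$, so that $\bR\neq A{\mathbb K}\bu$ at almost every point where $\bu\neq0$. If $T$ is the unit ball, for which $K_S(\be)=6\pi\mu|\be|^2$, then
\begin{align}\label{ball}
K_L=\frac{2\nu}{2\nu+\mu}\,K_S,\qquad K_+\leqslant\frac{8\nu}{8\nu+\mu}\,K_S.
\end{align}}

{\bfseries Remark 2.5.} {\it If $\bff=0$ and $\bg$ is not a gradient, then no limit flow is at rest, since $\bu\equiv0$ would give $\bR=0$ and $\nabla p=\bg$. For zero bulk viscosity $(3\lambda+2\mu=0)$ and spherical obstacles, the power of the friction is between $8/11$ and $32/35$ of its classical value. We do not know whether the lower bound in \eqref{bounds} is always attained; see Remark 6.1.}

\medskip

Sections 3 and 4 treat both dimensions at once, under the above assumptions on $\gamma$. They contain the uniform estimates and the compactness of the densities. The friction is studied in section 5 for $n=2$ and in section 6 for $n=3$.

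\section{A priori estimates of solutions in the perforated domain}

\noindent\indent We begin with a form of the transport equation for the pressure in which the test function may depend on the velocity.

\medskip

{\bfseries Lemma 3.1.} {\it Let $0\leqslant\rho\in L_{2\gamma}(\Omega)$, $\bu\in\Wo(\Omega)$, $\dv(\rho\bu)=0$ on $\R^n$, and $p=\rho^\gamma$. If $\psi\in W^1_2(\Omega)\cap L_\infty(\Omega)$ and $\bu\cdot\nabla\psi\in L_2(\Omega)$, then
\begin{align}\label{transport}
\io p\,\bu\cdot\nabla\psi\dx=(\gamma-1)\io\psi\,p\dv\bu\dx.
\end{align}
In addition,
\begin{align}\label{orth}
\io p\dv\bu\dx=0,\qquad\io\rho\dv\bu\dx=0.
\end{align}}

{\bfseries Proof.} Let $1<\beta\leqslant\gamma$. Take a smooth function $b$ with $b(s)=s$ for $s\leqslant1$ that is constant near infinity, and put $b_j(s)=jb(s^\beta/j)$. Since $b_j(\rho)$ and $\rho b_j'(\rho)$ are bounded, the equation \eqref{renorm} for $b_j$ can be tested with any $\psi\in W^1_2(\Omega)$. We have $|b_j(\rho)|+|\rho b'_j(\rho)|\leqslant C\rho^\beta\in L_2(\Omega)$, so dominated convergence gives \eqref{transport} with $\rho^\beta$ and $\beta$ in place of $p$ and $\gamma$. In particular $\int_\Omega\rho^\beta\dv\bu\dx=0$. It remains to take $\beta=\gamma$ and $\beta\to1$. $\square$

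\medskip

Next we fix a function which cuts off the obstacles. Let $\chi_0:\R\to[0,1]$ be smooth, with $\chi_0=0$ on $(-\infty,0]$ and $\chi_0=1$ on $[1/2,\infty)$. On $Q_k$ we write $r=|\bx-\bx_k|$ and put
$$\zeta_\e=\chi_0\big(A\e^2\ln(r/a)\big)\quad\text{if } n=2,\qquad\zeta_\e=\chi_0\big(\ln(r/a)\big)\quad\text{if } n=3.$$
Outside the cells we put $\zeta_\e=1$. Then $\zeta_\e=0$ on every $T_k$, and \eqref{size} gives
\begin{align}\label{zeta}
\int\limits_{Q_k}\big(|\nabla\zeta_\e|^2+r^2|\nabla^2\zeta_\e|^2\big)\dx\leqslant C\e^n,\qquad|\{\zeta_\e\neq1\}|\to0.
\end{align}
There are at most $|\Omega|\e^{-n}$ cells, and so $\|\nabla\zeta_\e\|_2\leqslant C$.

The following lemma is known (it follows from \cite{allaire}; see also \cite{dfl}). We include its short proof.

\medskip

{\bfseries Lemma 3.2.} {\it For every $h\in L_2(\Omega_\e)$ with zero mean there is $\bphi\in\Wo(\Omega_\e)$ such that $\dv\bphi=h$ and $\|\bphi\|_{W^1_2(\Omega)}\leqslant C\|h\|_{L_2(\Omega_\e)}$.}

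\medskip

{\bfseries Proof.} Extend $h$ by zero. Bogovskii's theorem in the fixed domain $\Omega$ (see \cite[Section III.3]{galdi}) gives $\bv\in\Wo(\Omega)$ with $\dv\bv=h$ and $\|\bv\|_{W^1_2(\Omega)}\leqslant C\|h\|_2$. Let $\bm_k$ be the mean of $\bv$ over $B(\bx_k,2a)$. The square of its distance from the mean over $Q_k$ is at most $\int_{Q_k}|\nabla\bv|^2\dx$ multiplied by $C\ln(\e/a)$ if $n=2$, and by $C/a$ if $n=3$. Both factors are $O(\e^{-n})$, whence $\sum_k\e^n|\bm_k|^2\leqslant C\|h\|_2^2$.

Multiply $\bv-\bm_k$ by a cut-off function equal to one on $B(\bx_k,a)$ and supported in $B(\bx_k,2a)$. Since $\dv\bv=0$ on $T_k$, the divergence of the product has zero mean over $B(\bx_k,2a)\setminus T_k$, and can be removed by Bogovskii's theorem in that domain. By scaling and Poincar\'e's inequality, this yields a solenoidal field $\bv_k\in\Wo(B(\bx_k,2a))$ with
$$\bv_k=\bv-\bm_k\quad\text{on}\quad T_k,\qquad\|\nabla\bv_k\|_2\leqslant C\|\nabla\bv\|_{L_2(Q_k)}.$$
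Next write the constant $\bm_k$ as the curl of a linear potential (a stream function if $n=2$) vanishing at $\bx_k$. Let $\bv'_k$ be the curl of the product of this potential and $1-\zeta_\e$ on $Q_k$, and zero elsewhere. It is solenoidal, equals $\bm_k$ on $T_k$, and satisfies $\|\nabla\bv_k'\|^2_2\leqslant C\e^n|\bm_k|^2$ by \eqref{zeta}. The field $\bphi=\bv-\sum_k(\bv_k+\bv_k')$ has the required properties. $\square$

\medskip

For a weak solution $(\rho_\e,\bu_\e)$ of Problem ${\mathcal P}_\e$ we put
$$p_\e=\rho_\e^\gamma,\qquad\bG_\e=\rho_\e\bff+\bg-\rho_\e(\bu_\e\cdot\nabla)\bu_\e\quad\text{on}\quad\Omega.$$

{\bfseries Lemma 3.3.} {\it There is an exponent $q_1>2n/(n+2)$ such that
\begin{align}\label{main}
\|\rho_\e\|_{2\gamma}+\|p_\e\|_2+\|\bu_\e\|_{W^1_2(\Omega)}+\|\bG_\e\|_{q_1}\leqslant C,
\end{align}
\begin{align}\label{weak}
\io\big([\bu_\e,\bphi]-p_\e\dv\bphi\big)\dx=\io\bG_\e\cdot\bphi\dx\qquad\forall\bphi\in\Wo(\Omega_\e).
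\end{align}
Furthermore, little energy is dissipated where the gas is slow:
\begin{align}\label{slow}
\int\limits_{\{|\bu_\e|<\delta\}}|\nabla\bu_\e|^2\dx\leqslant\frac{C}{|\ln\delta|}\qquad\forall\delta\in(0,1/2).
\end{align}}

{\bfseries Proof.} We drop the index $\e$ from the solution.

{\itshape Stage 1: the energy identity.} By the embedding theorem and the assumptions on $\gamma$, there is $q_0>n$ such that
\begin{align}\label{products}
\|\rho\bu\|_{q_0}\leqslant C\|\rho\|_{2\gamma}\|\nabla\bu\|_2,\qquad\|\rho|\bu|^2\|_2\leqslant C\|\rho\|_{2\gamma}\|\nabla\bu\|_2^2.
\end{align}
Hence $\bG\in L_{q_1}(\Omega)$ with $1/q_1=1/q_0+1/2$, and the identity in $({\mathcal P}1)$ extends to all $\psi\in W^1_{q_0'}(\Omega)$, where $q_0'=q_0/(q_0-1)$. The choice $\psi=\bu\cdot\bphi$ with smooth $\bphi$ shows that $\dv(\rho\bu\otimes\bu)=\rho(\bu\cdot\nabla)\bu$ on $\Omega$. This gives \eqref{weak} by density. The choice $\psi=|\bu|^2$ shows that the convective term is orthogonal to $\bu$. Taking $\bphi=\bu$ and using \eqref{orth}, we get
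$$\io[\bu,\bu]\dx=\io(\rho\bff+\bg)\cdot\bu\dx.$$
Thus $\|\nabla\bu\|_2\leqslant C(1+\|\rho\|_q)$, where $q=6/5$ if $n=3$, and $q>1$ is at our disposal if $n=2$. Put $X=\|\rho\|_{2\gamma}$. Interpolation with $\|\rho\|_1=M$ gives
\begin{align}\label{vel}
\|\nabla\bu\|_2\leqslant C(1+X^\theta),\qquad\text{where}\quad1+2\theta<\gamma.
\end{align}
Indeed, $\theta\leqslant1$ is enough if $n=3$, while for $n=2$ we have $\theta\to0$ as $q\to1$.

{\itshape Stage 2: estimation of the pressure.} Apply Lemma 3.2 to the difference between $p$ and its mean over $\Omega_\e$, and use the resulting field in $({\mathcal P}2)$. By \eqref{products}, \eqref{vel} and interpolation,
$$X^\gamma=\|p\|_2\leqslant C\big(1+\|p\|_1+\|\nabla\bu\|_2+\|\rho|\bu|^2\|_2+\|\rho\|_2\big)\leqslant$$
$$\leqslant C\Big(1+X^{\frac{2\gamma(\gamma-1)}{2\gamma-1}}+X^{1+2\theta}\Big).$$
Both exponents on the right are less than $\gamma$. So $X\leqslant C$, and \eqref{main} follows.

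{\itshape Stage 3: the region of small velocities.} Let $\psi=1$ where $|\bu|\leqslant\delta$, $\psi=0$ where $|\bu|\geqslant1$, and $\psi=\ln|\bu|/\ln\delta$ elsewhere. Then $0\leqslant\psi\leqslant1$ and
$$|\bu|\,|\nabla\psi|\leqslant\frac{|\nabla\bu|}{|\ln\delta|},\qquad|\psi\bu|\leqslant\frac{1}{|\ln\delta|}.$$
We take $\bphi=\psi\bu$ in \eqref{weak}. By \eqref{transport},
\begin{align}\label{work}
\io p\dv(\psi\bu)\dx=\frac{\gamma}{\gamma-1}\io p\,\bu\cdot\nabla\psi\dx.
\end{align}
Therefore
$$\io\psi\,[\bu,\bu]\dx\leqslant\frac{C}{|\ln\delta|}\big(\|\nabla\bu\|_2^2+\|p\|_2\|\nabla\bu\|_2+\|\bG\|_1\big),$$
which proves \eqref{slow}. $\square$

\section{Passage to the limit as $\e\to0$}

\noindent\indent {\itshape Stage 1: weak limits.} By \eqref{main}, after passing to a subsequence,
$$\rho_\e\wto\rho\ \text{ in }L_{2\gamma}(\Omega),\qquad\bu_\e\wto\bu\ \text{ in }\Wo(\Omega),$$
$$p_\e\wto\overline p\ \text{ in }L_2(\Omega),\qquad\bG_\e\wto\bG\ \text{ in }L_{q_1}(\Omega).$$
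Further subsequences will be taken without comment. The velocities converge strongly in $L_q(\Omega)$ for all $q<\infty$ if $n=2$, and for all $q<6$ if $n=3$. Hence $(\rho,\bu)$ satisfies $({\mathcal P}1)$ in $\Omega$, and $\bG=\rho\bff+\bg-\dv(\rho\bu\otimes\bu)$. Since $q_1>2n/(n+2)$, we also have $\bG_\e\to\bG$ strongly in $W^{-1}_2(\Omega)$.

{\itshape Stage 2: strong convergence of the effective viscous flux.} Put
$$F_\e=p_\e-\nu\dv\bu_\e,\qquad F=\overline p-\nu\dv\bu.$$
Following \cite{mp}, we pair $F_\e$ with an arbitrary sequence $\omega_\e$ tending to zero, here in the weak-$*$ topology of $L_\infty(\Omega)$. Let $\Phi_\e$ be the Newtonian potential of $\omega_\e$ extended by zero, so that $\Delta\Phi_\e=\omega_\e$. Then $\nabla\Phi_\e\wto0$ in $W^1_q(\Omega)$ for all $q\in(1,\infty)$, and so $\nabla\Phi_\e\to0$ uniformly.

Let $\tau\in C_0^\infty(\Omega)$ and take $\bphi_\e=\zeta_\e\tau\nabla\Phi_\e$ in \eqref{weak}. Although $\nabla\zeta_\e$ is merely bounded in $L_2(\Omega)$, the uniform convergence and \eqref{zeta} give
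$$\nabla\bphi_\e-\tau\nabla^2\Phi_\e=(\zeta_\e-1)\tau\nabla^2\Phi_\e+\nabla\Phi_\e\otimes\nabla(\zeta_\e\tau)\to0\quad\text{in}\quad L_2(\Omega).$$
The right-hand side of \eqref{weak} tends to zero as well. Hence
$$\io\tau\big(\mu\nabla\bu_\e:\nabla^2\Phi_\e+(\lambda+\mu)\omega_\e\dv\bu_\e-p_\e\omega_\e\big)\dx\to0.$$
Integration by parts gives
$$\io\tau\big(\nabla\bu_\e:\nabla^2\Phi_\e-\omega_\e\dv\bu_\e\big)\dx=\io\bu_\e\cdot\big(\omega_\e\nabla\tau-(\nabla^2\Phi_\e)\nabla\tau\big)\dx,$$
which tends to zero because $\bu_\e$ converges strongly in $L_2(\Omega)$. We conclude that $\int_\Omega\tau F_\e\omega_\e\dx\to0$.

Now let $s$ be a weak-$*$ limit of $s_\e={\rm sgn}(F_\e-F)$, and choose $\omega_\e=s_\e-s$. Then
$$\io\tau|F_\e-F|\dx=\io\tau(F_\e-F)\omega_\e\dx+\io\tau(F_\e-F)s\dx\to0.$$
Since $F_\e$ is bounded in $L_2(\Omega)$, it follows that $F_\e\to F$ in $L_q(\Omega)$ for all $q<2$.

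{\itshape Stage 3: strong convergence of the densities.} The second identity in \eqref{orth} holds for $(\rho_\e,\bu_\e)$ and for $(\rho,\bu)$. As $2\gamma>2$, stage 2 gives
$$\io\rho_\e p_\e\dx=\io\rho_\e F_\e\dx\to\io\rho F\dx=\io\rho\,\overline p\dx.$$
Consequently,
$$\io|\rho_\e-\rho|^{\gamma+1}\dx\leqslant\io(\rho_\e-\rho)(\rho_\e^\gamma-\rho^\gamma)\dx\to0.$$
This proves \eqref{conv} and shows that $\overline p=p:=\rho^\gamma$. Thus $(\rho,\bu)$ solves Problem ${\mathcal P}_0$ with the friction $\bR\in W^{-1}_2(\Omega)$ defined by
\begin{align}\label{defR}
\langle\bR,\bphi\rangle=\io\big(\bG\cdot\bphi-[\bu,\bphi]+p\dv\bphi\big)\dx.
\end{align}
It remains to study this distribution.

\section{The friction force in the plane (proof of Theorem 2.3)}

\noindent\indent In this section $n=2$. We identify vectors with complex numbers, write $z=x_1+ix_2$ and $2\partial_{\bar z}=\partial_1+i\partial_2$, and keep the dot for the real scalar product. On the annulus $D_k=\{a<|\bx-\bx_k|<\e/2\}$ we use polar coordinates $(r,\vartheta)$ centred at $\bx_k$, with unit vectors $\be_r$ and $\be_\vartheta$. The mean of a function $\phi$ over the circle $|\bx-\bx_k|=r$ is denoted by $(\phi)_{k,r}$. Put $\bU_k(r)=(\bu_\e)_{k,r}$ and
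$$\bU_\e=\bU_k(r),\qquad\sigma_\e=\frac{\e^2}{r}\qquad\text{on}\quad D_k,$$
both functions being zero outside the annuli. The weight $\sigma_\e$ is chosen so that
\begin{align}\label{polar}
\e^2\sum_k\int\limits_a^{\e/2}(\phi)_{k,r}\,dr=\frac1{2\pi}\io\phi\,\sigma_\e\dx.
\end{align}

{\itshape Stage 1: elementary weighted estimates.} Let $\ell=\ln(\e/(2a))$. By \eqref{size}, $\e^2\ell\to1/A$. Direct integration gives
\begin{align}\label{weight}
\|\sigma_\e\|_2\leqslant C,\qquad\|\sigma_\e\|_q\leqslant C(q)\e\quad\text{for}\quad1\leqslant q<2.
\end{align}
The field $\bu_\e$ vanishes on a disc about $\bx_k$ of radius comparable to $a$. By the trace and Poincar\'e inequalities, and then by integration in $r$,
\begin{align}\label{means}
|\bU_k(a)|^2\leqslant C\int\limits_{Q_k}|\nabla\bu_\e|^2\dx,\qquad\sup_r|\bU_k(r)|^2\leqslant C\ell\int\limits_{Q_k}|\nabla\bu_\e|^2\dx.
\end{align}
The second bound gives $\|\bU_\e\sigma_\e\|_2^2\leqslant C\e^4\ell^2\leqslant C$. Together with Poincar\'e's inequality on each circle, this yields
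\begin{align}\label{osc}
\|(\bu_\e-\bU_\e)\sigma_\e\|_2\leqslant C\e^2,\qquad\|\bu_\e\sigma_\e\|_2\leqslant C.
\end{align}

{\itshape Stage 2: the pressure on circles where the gas moves.} We claim that
\begin{align}\label{live}
\lim_{\e\to0}\int\limits_{\{|\bU_\e|\geqslant\delta\}}p_\e\sigma_\e\dx=0\qquad\forall\delta>0.
\end{align}
Let $\chi_k$ be a cut-off function equal to one on $B(\bx_k,\e/4)$ and supported in $B(\bx_k,\e/2)$, with $0\leqslant\chi_k\leqslant1$ and $|\nabla\chi_k|\leqslant C/\e$. Put
$$\psi=\sum_k\chi_k\,\frac{\bu_\e\cdot\be_r}{1+|\bu_\e|^2}.$$
This function is admissible in Lemma 3.1, because $\bu_\e=0$ near each $\bx_k$. Since $(\bu_\e\cdot\nabla)\be_r=(\bu_\e\cdot\be_\vartheta)\be_\vartheta/r$, we have
$$\left|\bu_\e\cdot\nabla\psi-\sum_k\frac{\chi_k}{r}\,\frac{(\bu_\e\cdot\be_\vartheta)^2}{1+|\bu_\e|^2}\right|\leqslant C\left(|\nabla\bu_\e|+\frac1\e\right),\qquad|\psi|\leqslant1.$$
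We insert $\psi$ in \eqref{transport} and multiply by $\e^2$. Using \eqref{main} and the bound $(1-\chi_k)/r\leqslant4/\e$ on $D_k$, we obtain
\begin{align}\label{virial}
\io p_\e\,\frac{(\bu_\e\cdot\be_\vartheta)^2}{1+|\bu_\e|^2}\,\sigma_\e\dx\leqslant C\e.
\end{align}

Fix $\eta\in(0,1)$. Let $Z$ be the part of $\{|\bU_\e|\geqslant\delta\}$ on which $|\bu_\e\cdot\be_\vartheta|<\eta$ or $|\bu_\e|>1/\eta$. It is covered by the three sets
$$\{|\bu_\e-\bU_\e|>\eta\},\qquad\{|\bu_\e|>1/\eta\},\qquad\{|\bU_\e|\geqslant\delta,\ |\bU_\e\cdot\be_\vartheta|<2\eta\}.$$
The first two are controlled by \eqref{osc}. The third meets each circle in a set of angular measure at most $C\eta/\delta$, because $\bU_\e$ is constant on the circle. Hence
$$\int\limits_Z\sigma_\e^2\dx\leqslant C\left(\frac{\e^4}{\eta^2}+\eta^2+\frac\eta\delta\right).$$
On the rest of $\{|\bU_\e|\geqslant\delta\}$ the fraction in \eqref{virial} is at least $\eta^4/2$. Applying the Cauchy inequality on $Z$, we see that the integral in \eqref{live} does not exceed
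$$C\left(\frac{\e^4}{\eta^2}+\eta^2+\frac\eta\delta\right)^{1/2}+\frac{C\e}{\eta^4}.$$
Letting $\e\to0$ and then $\eta\to0$ proves \eqref{live}.

{\itshape Stage 3: the velocity gradient on the remaining circles.} Let $\delta<1/4$. At a point where $|\bU_\e|<\delta$, either $|\bu_\e|<2\delta$ or $|\bu_\e-\bU_\e|>\delta$. By \eqref{slow}, \eqref{weight} and \eqref{osc},
\begin{align}\label{dead}
\int\limits_{\{|\bU_\e|<\delta\}}|\nabla\bu_\e|\,\sigma_\e\dx\leqslant\frac{C}{|\ln2\delta|^{1/2}}+\frac{C\e^2}{\delta}.
\end{align}

{\itshape Stage 4: the singularities of the effective viscous flux.} Put
$$H_\e=F_\e-i\mu\rot\bu_\e,\qquad\text{where}\quad\rot\bv=\partial_1v_2-\partial_2v_1.$$
Since $\Delta\bv=2\partial_{\bar z}(\dv\bv+i\rot\bv)$, the identity \eqref{weak} says that $2\partial_{\bar z}H_\e=\bG_\e$ on $\Omega_\e$. Let $\Gamma_\e$ be the convolution of $1/(2\pi z)$ with $\bG_\e$ extended by zero, so that $2\partial_{\bar z}\Gamma_\e=\bG_\e$ on $\Omega$. As $q_1>1$, the functions $\Gamma_\e$ are bounded in $L_{q_2}(\Omega)$ for some $q_2>2$. The functions $h_\e=H_\e-\Gamma_\e$ are therefore holomorphic on $\Omega_\e$ and bounded in $L_2(\Omega)$. By \eqref{defR}, their weak limit $h$ satisfies $2\partial_{\bar z}h=-\bR$.

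Let $c_k$ and $c_k'$ be the coefficients of $(z-\bx_k)^{-1}$ and $z-\bx_k$ in the Laurent series of $h_\e$ on $D_k$. Given $\phi\in C_0^\infty(\Omega)$, we change it inside the discs $B(\bx_k,3a)$ to get smooth functions $\phi_\e$ with uniformly bounded gradients such that $\phi_\e=\phi(\bx_k)$ on $B(\bx_k,2a)$. Then $\nabla\phi_\e\to\nabla\phi$ in $L_2(\Omega)$. Green's formula in the complement of the discs $B(\bx_k,2a)$ gives $\int_\Omega h_\e\partial_{\bar z}\phi_\e\dx=-\pi\sum_kc_k\phi(\bx_k)$. Hence
\begin{align}\label{residues}
\langle\bR,\phi\rangle=2\io h\,\partial_{\bar z}\phi\dx=-2\pi\lim_{\e\to0}\sum_kc_k\,\phi(\bx_k).
\end{align}

The Laurent series also gives
$$(e^{i\vartheta}h_\e)_{k,r}=\frac{c_k}{r},\qquad(e^{i\vartheta}\,\overline{h_\e})_{k,r}=\overline{c'_k}\,r,$$
where the bar now denotes complex conjugation. Since $F_\e$ and $-\mu\rot\bu_\e$ are the real and imaginary parts of $h_\e+\Gamma_\e$, we get for almost all $r\in(a,\e/2)$
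\begin{align}\label{dipoles}
\left|(e^{i\vartheta}F_\e)_{k,r}-\frac{c_k}{2r}\right|\leqslant N_k(r),\qquad
\left|i\mu(e^{i\vartheta}\rot\bu_\e)_{k,r}+\frac{c_k}{2r}\right|\leqslant N_k(r),
\end{align}
with $N_k(r)=|c_k'|r+(|\Gamma_\e|)_{k,r}$. The terms of the series are orthogonal in $L_2(D_k)$, so $\sum_k\e^4|c_k'|^2\leqslant C$. By the Cauchy inequality, \eqref{polar} and \eqref{weight},
\begin{align}\label{rest}
\e^2\sum_k\int\limits_a^{\e/2}N_k(r)\,dr\leqslant\e^4\sum_k|c'_k|+\io|\Gamma_\e|\,\sigma_\e\dx\leqslant C\e.
\end{align}

{\itshape Stage 5: calculation of the residues.} In polar coordinates,
$$e^{i\vartheta}(\dv\bv+i\rot\bv)=\partial_r\bv-\frac ir\,\partial_\vartheta\bv.$$
We average this identity for $\bv=\bu_\e$ over a circle and substitute $\dv\bu_\e=(p_\e-F_\e)/\nu$:
$$\bU_k'(r)=\frac1\nu(e^{i\vartheta}p_\e)_{k,r}-\frac1\nu(e^{i\vartheta}F_\e)_{k,r}+i(e^{i\vartheta}\rot\bu_\e)_{k,r}.$$
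Put $\alpha=\frac1{2\mu}+\frac1{2\nu}$. Then \eqref{dipoles} gives
\begin{align}\label{first}
\left|\bU'_k(r)+\frac{\alpha c_k}{r}\right|\leqslant C\big((p_\e)_{k,r}+N_k(r)\big).
\end{align}
The same quantity can be estimated without the pressure. Indeed, $|\bU_k'(r)|\leqslant(|\nabla\bu_\e|)_{k,r}$, while the second inequality in \eqref{dipoles} bounds $|c_k|/r$. Thus
\begin{align}\label{second}
\left|\bU'_k(r)+\frac{\alpha c_k}{r}\right|\leqslant C\big((|\nabla\bu_\e|)_{k,r}+N_k(r)\big).
\end{align}
We use \eqref{first} where $|\bU_k(r)|\geqslant\delta$ and \eqref{second} for the other radii. Integrating over $(a,\e/2)$, summing over $k$, and applying \eqref{polar}, \eqref{rest} and the first bound in \eqref{means}, we find
$$\e^2\sum_k|\bU_k(\e/2)+\alpha\ell c_k|\leqslant C\int\limits_{\{|\bU_\e|\geqslant\delta\}}p_\e\sigma_\e\dx+C\int\limits_{\{|\bU_\e|<\delta\}}|\nabla\bu_\e|\,\sigma_\e\dx+C\e.$$
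The left-hand side does not depend on $\delta$. By \eqref{live} and \eqref{dead}, it tends to zero with $\e$.

The trace and Poincar\'e inequalities in the cells give
$$\sum_k\int\limits_{Q_k}|\bu_\e-\bU_k(\e/2)|^2\dx\leqslant C\e^2.$$
So the step function equal to $\bU_k(\e/2)$ on $Q_k$, and to zero outside the cells, tends to $\bu$ in $L_2(\Omega)$. Since $\e^2\ell\to1/A$, the step function with the values $\e^{-2}c_k$ tends to $-A\bu/\alpha$ in $L_1(\Omega)$. Now \eqref{residues} yields
$$\bR=\frac{2\pi A}{\alpha}\,\bu=4\pi A\,\frac{\mu\nu}{\mu+\nu}\,\bu.$$
This is \eqref{law}, and Theorem 2.3 is proved. $\square$

\section{The friction force in space (proof of Theorem 2.4)}

\noindent\indent Now let $n=3$, and put $\bz_\e=\bu_\e-\bu$. We may assume that $[\bz_\e,\bz_\e]\dx$ converges weakly-$*$ to a finite non-negative measure ${\mathcal D}$ on $\Omega$, the dissipation lost in the limit.

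{\itshape Stage 1: the local energy balance.} Let $\tau\in C_0^\infty(\Omega)$ and take $\bphi=\tau\bu_\e$ in \eqref{weak}. The identity \eqref{work} with $\psi=\tau$ holds for $(\rho_\e,\bu_\e)$ and, since $p=\rho^\gamma$, also for $(\rho,\bu)$. Its right-hand side passes to the limit, and therefore
$$\io p_\e\dv(\tau\bu_\e)\dx\to\io p\dv(\tau\bu)\dx.$$
The term with $\bG_\e$ converges because $\bG_\e\to\bG$ in $W^{-1}_2(\Omega)$. The viscous term tends to $\int_\Omega[\bu,\tau\bu]\dx+\int_\Omega\tau\,d{\mathcal D}$. Comparing with \eqref{defR}, we obtain
\begin{align}\label{balance}
\io\tau\,d{\mathcal D}=\langle\bR,\tau\bu\rangle.
\end{align}

{\itshape Stage 2: oscillating test functions.} Let $\be\in\R^3$ and $\bv\in{\mathcal V}(\be)$. Fix $\chi\in C_0^\infty(B(0,2))$ equal to one on $B(0,1)$. For $\Lambda>1$ put
$$\bv_\Lambda(\by)=\be+\chi(\by/\Lambda)(\bv(\by)-\be).$$
By Hardy's inequality, $\nabla\bv_\Lambda\to\nabla\bv$ in $L_2(\R^3)$ as $\Lambda\to\infty$. For fixed $\Lambda$ and small $\e$, let $\bV_\e=\bv_\Lambda((\bx-\bx_k)/a)$ on $Q_k$, and $\bV_\e=\be$ outside the cells. This field vanishes on the obstacles. Each cell contributes $aE(\bv_\Lambda)=A\e^3E(\bv_\Lambda)$ to its energy. Hence $\bV_\e\to\be$ strongly in $L_2(\Omega)$ and weakly in $W^1_2(\Omega)$, and
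\begin{align}\label{cellenergy}
\io\tau\,[\bV_\e,\bV_\e]\dx\to AE(\bv_\Lambda)\io\tau\dx.
\end{align}
Take $\bphi=\tau\bV_\e$ in \eqref{weak}. The terms not containing $\nabla\bV_\e$ converge, and $\int_\Omega\tau[\bu,\bV_\e]\dx\to0$. By \eqref{defR},
\begin{align}\label{force}
\langle\bR,\tau\be\rangle=\lim_{\e\to0}\io\tau\big([\bz_\e,\bV_\e]-p_\e\dv\bV_\e\big)\dx.
\end{align}

{\itshape Stage 3: the upper bound.} Suppose that $\tau\geqslant0$ and $\dv\bv\geqslant0$. Since the pressure is non-negative,
$$-\io\tau p_\e\dv\bV_\e\dx\leqslant\|\tau p_\e\|_2\,\|(\dv\bV_\e)^-\|_2\leqslant C\|\tau\|_\infty\|(\dv\bv_\Lambda)^-\|_{L_2(\R^3)},$$
and the last norm tends to zero as $\Lambda\to\infty$. In \eqref{force} we use this bound, the inequality
\begin{align}\label{young}
2[\bz_\e,\bV_\e]\leqslant[\bz_\e,\bz_\e]+[\bV_\e,\bV_\e]
\end{align}
and \eqref{cellenergy}. Letting $\Lambda\to\infty$ and taking the infimum over $\bv$, we get
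\begin{align}\label{upper}
2\bR\cdot\be\leqslant{\mathcal D}+AK_+(\be)\qquad\forall\be\in\R^3
\end{align}
in the sense of distributions.

It follows that $\bR$ is a measure. The singular parts satisfy $2\bR^s\cdot\be\leqslant{\mathcal D}^s$ for all $\be$, and so $\bR^s=0$. Let $D\in L_1(\Omega)$ be the density of the absolutely continuous part of ${\mathcal D}$. Since $K_+$ is continuous, at almost every point \eqref{upper} holds with $D$ in place of ${\mathcal D}$ for all $\be$ at once. As $K_+(\be)\leqslant C|\be|^2$, this gives $|\bR|^2\leqslant CD$. Thus $\bR\in L_2(\Omega)$, and \eqref{balance} becomes
$${\mathcal D}=(\bR\cdot\bu)\dx.$$
Therefore $|\bR|^2\leqslant C\bR\cdot\bu$, whence $|\bR|\leqslant C|\bu|$. The choice $\be=\bu(\bx)$ in \eqref{upper} gives $\bR\cdot\bu\leqslant AK_+(\bu)$.

{\itshape Stage 4: the lower bound.} Now let $\bv$ be the minimizer of $E$ on ${\mathcal V}(\be)$. It depends linearly on $\be$ and is orthogonal to ${\mathcal V}(0)$ in the energy product. Hence
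\begin{align}\label{bilinear}
\int\limits_{\R^3}[\bw,\bv]\,d\by=K_L(\bm,\be)\qquad\forall\bm\in\R^3,\quad\bw\in{\mathcal V}(\bm),
\end{align}
where $K_L(\cdot,\cdot)$ is the symmetric bilinear form of $K_L$. Let $\bm_k$ be the mean of $\bu_\e$ over $Q_k$, and put
$$\bw_k(\by)=\bm_k+\chi(4a\by/\e)\big(\bu_\e(\bx_k+a\by)-\bm_k\big)\in{\mathcal V}(\bm_k).$$
Poincar\'e's inequality gives $aE(\bw_k)\leqslant C\|\nabla\bu_\e\|^2_{L_2(Q_k)}$. For small $\e$ we have $\bw_k(\by)=\bu_\e(\bx_k+a\by)$ on the support of $\nabla\bv_\Lambda$. By \eqref{bilinear},
$$\Bigg|\int\limits_{Q_k}[\bu_\e,\bV_\e]\dx-aK_L(\bm_k,\be)\Bigg|=a\Bigg|\int\limits_{\R^3}[\bw_k,\bv_\Lambda-\bv]\,d\by\Bigg|\leqslant$$
$$\leqslant Ca^{1/2}\|\nabla\bu_\e\|_{L_2(Q_k)}E(\bv_\Lambda-\bv)^{1/2}.$$
Multiply by $\tau(\bx_k)$ and sum over $k$. Since $a=A\e^3$ and $\tau$ is uniformly continuous, we obtain
\begin{align}\label{cross}
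\limsup_{\e\to0}\Bigg|\io\tau\,[\bz_\e,\bV_\e]\dx-A\io\tau K_L(\bu,\be)\dx\Bigg|\leqslant C\|\tau\|_\infty E(\bv_\Lambda-\bv)^{1/2}.
\end{align}
For $\tau\geqslant0$ we combine this with \eqref{young} and \eqref{cellenergy}, and let $\Lambda\to\infty$. The result is
$$\bR\cdot\bu\geqslant A\big(2K_L(\bu,\be)-K_L(\be)\big)\quad\text{a.e. on}\quad\Omega.$$
By continuity in $\be$ we may take $\be=\bu(\bx)$. This completes the proof of \eqref{bounds}.

{\itshape Stage 5: comparison with the Stokes resistance.} Let $\be\neq0$ and let $\bw$ be the solenoidal field with $E(\bw)=K_S(\be)$. The divergence maps ${\mathcal V}(0)$ onto $L_2(\R^3\setminus T)$, see \cite[Section III.3]{galdi}. Hence there is a pressure $P\in L_2(\R^3\setminus T)$ such that
$$\int\limits_{\R^3}[\bw,\bphi]\dx=\int\limits_{\R^3\setminus T}P\dv\bphi\dx\qquad\forall\bphi\in{\mathcal V}(0),$$
and $P$ is harmonic. Choose $\bphi$ with $\dv\bphi=P^-$. For $t>0$ the field $\bw+t\bphi$ is admissible for $K_+(\be)$, and
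$$E(\bw+t\bphi)=K_S(\be)-2t\|P^-\|^2_{L_2(\R^3\setminus T)}+t^2E(\bphi).$$
So $K_+(\be)<K_S(\be)$ unless $P\geqslant0$.

Suppose that $P\geqslant0$. If $P\not\equiv0$, the maximum principle gives $P\geqslant c/|\bx|$ for $|\bx|\geqslant2$ with some $c>0$, and then $P\notin L_2$. If $P\equiv0$, then $\bw$ is harmonic outside $T$. Thus $\bw=(1-\phi)\be$, where $\phi\in L_6(\R^3)$ is the capacitary potential of $T$. The condition $\dv\bw=0$ makes $\phi$ constant along the lines parallel to $\be$, and hence zero. This contradicts $\phi=1$ on $T$, and the strict inequality is proved.

{\itshape Stage 6: spherical obstacles.} Let $T=\overline{B(0,1)}$. By homogeneity we may take $|\be|=1$. For $r=|\bx|>1$ put
$$h=\frac{\be\cdot\bx}{r^3},\qquad\bw_0=\Big(1-\frac1r\Big)\be,\qquad\bw_1=\frac{1-r^2}{4}\nabla h,\qquad\bw_2=\frac{r-1}{r^3}\,\bx,$$
and extend the fields by zero to $T$. Then $\bw_0\in{\mathcal V}(\be)$ and $\bw_1,\bw_2\in{\mathcal V}(0)$. For $r>1$,
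$$\dv\bw_0=\dv\bw_1=h,\qquad\dv\bw_2=r^{-2},$$
$$\Delta\bw_0=0,\qquad\Delta\bw_1=\tfrac32\nabla h,\qquad\rot\bw_2=0.$$
The integrals of $h^2$ and $r^{-4}$ over $\{r>1\}$ are $4\pi/3$ and $4\pi$. Integration by parts then shows that the Dirichlet integrals of $\bw_0$, $\bw_1$, $\bw_2$ are $4\pi$, $2\pi$, $4\pi$. Their gradients are mutually orthogonal in $L_2$, because $\bw_0$ is harmonic, $\bw_1$ is even and $\bw_2$ is odd.

For $j\in\{0,1\}$ and $t>0$ consider $\bv=\bw_0-(1-t)\bw_1+jt\bw_2$. We have $\dv\bv=t(h+jr^{-2})$ and
$$E(\bv)=4\pi\mu+2\pi\mu(1-t)^2+\frac{4\pi}{3}(\nu-\mu)t^2+4\pi j\nu t^2.$$
Put $\nu_j=2(1+3j)\nu$ and $t=3\mu/(\nu_j+\mu)$. Then $E(\bv)=6\pi\mu\,\nu_j/(\nu_j+\mu)$. If $j=0$, then
$$\mu\Delta\bv+(\lambda+\mu)\nabla\dv\bv=\Big((\nu-\mu)t-\tfrac32\mu(1-t)\Big)\nabla h=0\quad\text{for}\quad r>1,$$
so $\bv$ minimizes $E$ on ${\mathcal V}(\be)$. If $j=1$, then $\dv\bv\geqslant0$ because $|h|\leqslant r^{-2}$. This gives both relations in \eqref{ball}, and Theorem 2.4 is proved. $\square$

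\medskip

{\bfseries Remark 6.1.} {\it If the functions $p_\e^2$ are equi-integrable, the pressure term in \eqref{force} tends to zero, since $\nabla\bV_\e$ is supported in a set of vanishing measure. Then \eqref{cross} gives $\bR\cdot\be=AK_L(\bu,\be)$ for all $\be$, the exact analogue of \eqref{law}. We have not proved this equi-integrability. In the plane the dissipation is spread over all scales between $a$ and $\e$, at most of which the stream is nearly uniform. In space it is concentrated at the scale $a$, where our estimates do not exclude pockets of dense gas trapped by an obstacle.}

\end{document}
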